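\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Trading off list sizes in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Cambie and Kang asked which list sizes $k_A,k_B$ guarantee a proper list colouring of every bipartite graph whose parts have maximum degrees $\Delta_A,\Delta_B$. We prove three new sufficient conditions, each with a corresponding construction.
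\begin{itemize}
\item For $k_A\le k_B$, it suffices that $k_A\ge C(1+\ell^{-1}\log\Delta_A)(1+\ell^{-1}\log\Delta_B)$, where $\ell=\log(2k_B/k_A)$. In a wide range this is best possible up to a factor $O(\log k_B)$. For maximum degree $\Delta$ and $k_A=\log\Delta$, it lowers $k_B$ from $(1+o(1))\Delta/\log\Delta$ to $\exp(O(\sqrt{\log\Delta}))$, whereas $\exp(\Omega(\sqrt[3]{\log\Delta}))$ is necessary.
\item We improve their coupon collector bound by a factor $k_A$. The new bound is asymptotically exact when $k_A=\Delta_B^{o(1)}$ and $2(k_A\log\Delta_B)^2\le\log\Delta_A\le\Delta_B^{1-\Omega(1)}$.
\item For $k_A=2$, the optimal $k_B$ is $\Delta_B^{1/2+o(1)}$ if and only if $\log\Delta_A=o(\log^2\Delta_B)$.
\end{itemize}
\end{abstract}

\section{Introduction}List colouring goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}. Let $G$ be a finite bipartite graph with parts $A$ and $B$. It is {\em $(k_A,k_B)$-choosable} if it has a proper colouring from any lists $L(v)$ that have size $k_A$ on $A$ and size $k_B$ on $B$. Its {\em choosability} is the least $k$ for which it is $(k,k)$-choosable. We call $G$ a {\em $(\Delta_A,\Delta_B)$-graph} if its degrees are at most $\Delta_A$ on $A$ and at most $\Delta_B$ on $B$. Logarithms are natural unless indicated.

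The choosability of $K_{\Delta,\Delta}$ is asymptotic to $\log_2\Delta$~\cite{ERT80}, and Alon and Krivelevich~\cite{AlKr98} conjectured a bound of $O(\log\Delta)$ for all $(\Delta,\Delta)$-graphs. Yu and Yu~\cite{YuYu26} recently refuted this with graphs of choosability $\Omega(\log^2\Delta/(\log\log\Delta)^3)$. The published upper bounds have order $\Delta/\log\Delta$. Bradshaw, Mohar and Stacho~\cite{BMS24} obtained the constant $0.797$, and an improvement to $0.77$ is reported in~\cite{YuYu26}.

Our subject is the asymmetric form of this question.

\begin{problem}[Alon, Cambie and Kang~\cite{ACK21}]\label{prob:main}
Determine $\kappa(k_A,\Delta_A,\Delta_B)$, the least $k_B$ such that every $(\Delta_A,\Delta_B)$-graph is $(k_A,k_B)$-choosable.
\end{problem}

\noindent
Their main theorem is as follows; we have exchanged the parts in its second condition.

\begin{theorem}[\cite{ACK21}]\label{thm:ACK}
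Let $k_A\le\Delta_A$ and $k_B\le\Delta_B$. Every $(\Delta_A,\Delta_B)$-graph is $(k_A,k_B)$-choosable under either of these conditions.
\begin{enumerate}
\item $k_B\ge(ek_A\Delta_B)^{1/k_A}\Delta_A$.
\item $e(\Delta_B(\Delta_A-1)+1)\bigl(1-(1-1/k_A)^{\Delta_B\min\{1,k_A/k_B\}}\bigr)^{k_B}\le1$.
\end{enumerate}
\end{theorem}

\noindent
They also observed that the complete bipartite graph with $|A|=k_B^{k_A}$ and $|B|=k_A$ is not $(k_A,k_B)$-choosable. We call this the {\em basic example}. Guided by complete bipartite graphs, they proposed the following.

\begin{conjecture}[\cite{ACK21}]\label{conj:ACK}
For an absolute constant $C$, each of these conditions is sufficient.
\begin{enumerate}
\item $k_A\ge\Delta_A^\eps$ and $k_B\ge\Delta_B^\eps$, with both degrees large in terms of $\eps>0$.
\item $k_A\ge C\log\Delta_B$ and $k_B\ge C\log\Delta_A$.
\item $\Delta_A=\Delta_B=\Delta$ and $k_B\ge C(\Delta/\log\Delta)^{1/k_A}\log\Delta$.
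\end{enumerate}
\end{conjecture}

\noindent
Zhu~\cite{Zhu23} conjectured further that $k_B\ge C(k_A)\Delta_B^{1/k_A}(\log\Delta_A)^{1-1/k_A}$ suffices. The graphs of~\cite{YuYu26} refute (ii) and (iii), but they concern equal list sizes and leave open the case of fixed $k_A$.

Our first main result gives new sufficient conditions. Throughout, we write
\[
\lambda=\log\frac{k_A}{k_A-1}\qquad\text{and}\qquad R=\frac{\Delta_B}{\log\Delta_A}.
\]

\begin{theorem}\label{thm:suff}
There is a constant $C$, and for each $0<\theta<1/2$ there is $\delta>0$, with the following property. Let $\Delta_A,\Delta_B\ge2$ and $2\le k_A\le k_B$ satisfy one of these conditions.
\begin{enumerate}
\item $\displaystyle k_A\ge C\Bigl(1+\frac{\log\Delta_A}{\ell}\Bigr)\Bigl(1+\frac{\log\Delta_B}{\ell}\Bigr)$, where $\ell=\log(2k_B/k_A)$.
\item $k_B\ge(1+\theta)\lambda\Delta_B/\log R$, with $k_A\le\Delta_B^\delta$ and $\log\Delta_A\le\Delta_B^{1-\theta}$.
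\item $k_B\ge\Delta_B^{1/2+\theta}$, with $\log\Delta_A\le\delta\log^2\Delta_B$.
\end{enumerate}
Then every $(\Delta_A,\Delta_B)$-graph is $(k_A,k_B)$-choosable.
\end{theorem}

Our second main result limits how far each of them can be relaxed.

\begin{theorem}\label{thm:nec}
There are constants $c,C>0$, and for each $0<\theta<1/2$ there is $\delta>0$, with the following property. Let $\Delta_A,\Delta_B\ge2$ and $2\le k_A\le\min\{k_B,\Delta_A\}$ satisfy one of these conditions.
\begin{enumerate}
\item $\displaystyle k_A\le c\,\frac{\log\Delta_A\log\Delta_B}{\log^3k_B}$, with $\log\Delta_B\ge\min\{\log\Delta_A,C\log^2k_B\}$.
\item $k_B\le(1-\theta)\lambda\Delta_B/\log R$, with $k_A\le\Delta_B^\delta$ and $2(k_A\log\Delta_B)^2\le\log\Delta_A\le\Delta_B^{1-\theta}$.
\item $k_B\le\Delta_B^{1/k_A}e^{x/5}$, with $k_A\le\Delta_B^{1/4}$ and $x:=\min\{\sqrt{\log\Delta_A}/k_A,\log\Delta_B\}\ge C$.
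\end{enumerate}
Then some $(\Delta_A,\Delta_B)$-graph is not $(k_A,k_B)$-choosable.
\end{theorem}

The two conditions (ii) together solve Problem~\ref{prob:main} asymptotically in a large region.

\begin{corollary}\label{cor:exact}
Fix $\theta>0$ and let $\Delta_B\to\infty$. If $2\le k_A=\Delta_B^{o(1)}$ and $2(k_A\log\Delta_B)^2\le\log\Delta_A\le\Delta_B^{1-\theta}$, then
\[
\kappa(k_A,\Delta_A,\Delta_B)\sim\log\Bigl(\frac{k_A}{k_A-1}\Bigr)\frac{\Delta_B}{\log(\Delta_B/\log\Delta_A)}.
\]
\end{corollary}

\noindent
Here Theorem~\ref{thm:ACK}(ii) needs lists that are $(1+o(1))k_A$ times as long. For fixed $k_A$, Theorem~\ref{thm:suff}(iii) shows that the lower bound on $\log\Delta_A$ is necessary up to a constant factor. For $k_A=2$, the same scale marks the end of the behaviour seen in the basic example.

\begin{corollary}\label{cor:two}
Let $\Delta_A\ge2$ and $\Delta_B\to\infty$. Then $\kappa(2,\Delta_A,\Delta_B)=\Delta_B^{1/2+o(1)}$ if and only if $\log\Delta_A=o(\log^2\Delta_B)$.
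\end{corollary}

\begin{proof}
Combine the basic example with the two conditions (iii).
\end{proof}

\noindent
Theorem~\ref{thm:ACK}(i) gives this exponent only when $\log\Delta_A=o(\log\Delta_B)$.

For equal degrees, the headline consequence of Theorem~\ref{thm:ACK} was that lists of sizes $\log\Delta$ and $(1+o(1))\Delta/\log\Delta$ suffice. The true size of the longer lists is subpolynomial but superpolylogarithmic.

\begin{corollary}\label{cor:equal}
There are constants $c',C'>0$ such that $\kappa(k,\Delta,\Delta)\le k\Delta^{C'/\sqrt k}$ for all $k,\Delta\ge2$, and, for large $\Delta$,
\[
\exp\bigl(c'(\log\Delta)^{1/3}\bigr)\le\kappa(\lceil\log\Delta\rceil,\Delta,\Delta)\le\exp\bigl(2C'(\log\Delta)^{1/2}\bigr).
\]
\end{corollary}

\begin{proof}
Put $C'=2\sqrt C$, with $C$ from Theorem~\ref{thm:suff}. If $k\le C'^2$, the first bound exceeds $\Delta$ and greedy colouring works. Otherwise Theorem~\ref{thm:suff}(i) applies with $\ell\ge C'\log\Delta/\sqrt k$. The lower bound is Theorem~\ref{thm:nec}(i).
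\end{proof}

More generally, suppose that $k_A^2\le k_B\le\min\{\Delta_A,\Delta_B\}$ and that the side condition of Theorem~\ref{thm:nec}(i) holds, as it does whenever $\Delta_A\le\Delta_B$. Then the two conditions (i) differ by a factor $O(\log k_B)$. We have not been able to remove this factor.

We return to Conjecture~\ref{conj:ACK}. Part (i) is true: if $\Delta_A\le\Delta_B$, then Theorem~\ref{thm:suff}(i) even permits $k_A=O(\eps^{-2})$. Part (iii) and Zhu's conjecture fail for {\em every} fixed $k_A\ge2$, by Theorem~\ref{thm:nec}(iii). Behind part (ii) is the question, also raised in~\cite{ACK21}, of which functions can replace the logarithm. Roughly, the answer is a compositional square root of the logarithm.

\begin{corollary}\label{cor:crossed}
Call a nondecreasing $g:\mathbb Z^+\to\mathbb Z^+$ sufficient if, for all $\Delta_A,\Delta_B\ge2$, every $(\Delta_A,\Delta_B)$-graph is $(g(\Delta_B),g(\Delta_A))$-choosable. If $g(g(x))\ge C\log_2^2(2x)$ for all $x$, with $C$ a large constant, then $g$ is sufficient. If $g$ is sufficient, then
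\[
g(g(x)^2)\ge\frac{\sqrt{\log x}}{2\log g(x)}
\]
for all large $x$. In particular, no power of $\log x$ is sufficient.
\end{corollary}

\noindent
We prove this in Section~\ref{sec:nash}.

All three sufficient conditions rest on one lemma, proved in Section~\ref{sec:weights}. It is natural to give every colour a random weight and to share out the colours according to these weights. The local lemma does not apply to this, because a colour may occur in arbitrarily many lists. We instead let each vertex hold its own weights. They should look Gaussian, and neighbours should nearly agree on almost all relevant colours. We find such weights as the solution of a minimax problem. Sections~\ref{sec:threshold}--\ref{sec:two} deduce Theorem~\ref{thm:suff}, and Sections~\ref{sec:nash} and~\ref{sec:conc} prove Theorem~\ref{thm:nec}.

\subsection*{Probabilistic preliminaries}

We use the Lov\'asz Local Lemma in this form~\cite{AlSp16}: if each of finitely many events has probability at most $1/(e(d+1))$ and is mutually independent of all but $d$ of the others, then they can all be avoided. We also use the Efron--Stein inequality: a function $f$ of independent variables has variance at most $\frac12\sum_i\Exp(f-f^{(i)})^2$, where $f^{(i)}$ is its value after resampling variable $i$.

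Given an integer $p\ge2$, let $Z$ be a vector of independent centred Gaussians of variance $1/p$. The maximum absolute value of $q$ of its coordinates has expectation at most $\sqrt{2\log(2q)/p}$. The Ornstein--Uhlenbeck semigroup and its generator are
\[
P_th(\xi)=\Exp\, h\bigl(e^{-t}\xi+\sqrt{1-e^{-2t}}Z\bigr),\qquad \cL h=\frac1p\tr\nabla^2h-\xi\cdot\nabla h.
\]
Let $h$ be bounded and $K$-Lipschitz for the maximum norm, and let $t>0$. Then $P_th$ is smooth and $e^{-t}K$-Lipschitz, $\partial_tP_th=\cL P_th$, and $\Exp P_th(Z)=\Exp h(Z)$. Gaussian integration by parts bounds the operator norm of $\nabla^2P_th$ by $e^{-2t}K\sqrt{p/(1-e^{-2t})}$.

To prove a statement involving $\delta$, we fix $\theta$ and consider an arbitrary sequence of parameters with $\delta\to0$. This forces $\Delta_B\to\infty$, and asymptotic notation refers to that sequence.

\section{Nearly consistent Gaussian weights}\label{sec:weights}

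Fix an integer $p\ge2$ and a finite set $\cC$ of colours, and put $T=200$. An {\em $m$-test} is a twice continuously differentiable function $F:\R^\cC\to[0,\infty)$ with two properties. First, truncating all coordinates to $[-T,T]$ does not increase $F$. Second, on $[-T,T]^\cC$,
\begin{equation}\label{eq:test}
F+\cL F+m|\nabla F|^2\le2\qquad\text{and}\qquad\nabla^2F\succeq-pI.
\end{equation}
The zero function is an $m$-test.

\begin{lemma}\label{lem:main}
There is a constant $C_0$ with the following property. Consider a bipartite graph with parts $X,Y$ and degree bounds $\Delta_X\ge\Delta_Y\ge1$. Let $0<\eps\le1$, and let $m$ be an integer with
\begin{equation}\label{eq:m}
m\ge C_0\eps^{-2}\Bigl(1+\frac{\log\Delta_X}p\Bigr)\Bigl(1+\frac{\log\Delta_Y}p\Bigr).
\end{equation}
Suppose that each vertex $z$ has an $m$-test $F_z$, and each $y\in Y$ has a set $K_y$ of at most $me^p$ colours. Then there are vectors $\xi_z\in[-T,T]^\cC$ such that $F_z(\xi_z)\le16$ for all $z$, and each $y\in Y$ has fewer than $m$ exceptional colours. Here $c\in K_y$ is {\em exceptional} if $|\xi_x(c)-\xi_y(c)|>\eps$ for some neighbour $x$ of $y$.
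\end{lemma}

\noindent
The proof counts dimensions to find a perturbation that respects all constraints. This idea comes from discrepancy theory, cf.~\cite{BeFi81,LoMe15}. Here the count takes place among the slowly varying functions for a Markov chain defined by the optimum itself.

\begin{proof}
We may assume that the graph is connected and has an edge. By adding unused colours, we may also assume $|K_y|\ge2m$. Put
\[
N=\frac{16}\eps,\qquad\alpha=p+\log\Delta_X,\qquad\beta=p+\log\Delta_Y,\qquad\gamma=\frac p{8\beta N^2T^2}.
\]
Choose $C_0$ so that~\eqref{eq:m} says $m\ge6\alpha/(p\gamma)$.

\medskip\noindent{\em The minimax problem.}
In addition to the vectors $\xi_z$, take a real variable $w_{xy}$ for each edge and $s_y$ for each $y\in Y$. For an edge $xy$, a colour $c\in K_y$ and a sign $\sigma$, write $\delta_{xyc\sigma}=N\sigma(\xi_x(c)-\xi_y(c))$. Define
\begin{align*}
\Phi_x&=F_x(\xi_x)+\frac1\alpha\log\sum_{y\sim x}e^{\alpha w_{xy}},\\
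\Phi_y&=F_y(\xi_y)+s_y+\frac1{\beta m}\sum_{c\in K_y}\log\Bigl(1+\sum_{x\sim y,\,\sigma=\pm1}e^{\beta(\delta_{xyc\sigma}-w_{xy}-s_y)}\Bigr).
\end{align*}
With $M_y(c)=\max_{x,\sigma}(\delta_{xyc\sigma}-w_{xy})$, we have
\begin{equation}\label{eq:lower}
\Phi_x-F_x\ge\max_{y\sim x}w_{xy},\qquad \Phi_y-F_y\ge s_y+\frac1m\sum_{c\in K_y}(M_y(c)-s_y)_+.
\end{equation}
The last expression is at least the average of the $m$ largest $M_y(c)$, and hence at least $\max_x(-w_{xy})$. Thus $\max_z\Phi_z\le\Lambda$ implies $|w_{xy}|\le\Lambda$ and $|s_y|\le3\Lambda$. Truncating every $\xi_z$ increases no $\Phi_z$, as both signs $\sigma$ occur.

It follows that $\max_z\Phi_z$ attains its unconstrained minimum $\Lambda\ge0$ at a point with every $\xi_z\in[-T,T]^\cC$. We work at such a point, choosing each $s_y$ to minimise $\Phi_y$. By~\eqref{eq:lower}, every $F_z$ is at most $2\Lambda$. Moreover, for each $y$, the $m$ largest values of $N\max_{x\sim y}|\xi_x(c)-\xi_y(c)|$ over $c\in K_y$ have average at most $2\Lambda$. So it suffices to prove $\Lambda\le8$.

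\medskip\noindent{\em The Markov chain.}
Let $\nu_y(x,c,\sigma)>0$ be the partial derivative of $\Phi_y$ with respect to the argument $\delta_{xyc\sigma}$. By the choice of $s_y$, this is a probability measure. It gives each colour mass at most $1/m$. Put
\[
P(x,y)=\frac{\partial\Phi_x}{\partial w_{xy}},\qquad P(y,x)=-\frac{\partial\Phi_y}{\partial w_{xy}}=\sum_{c,\sigma}\nu_y(x,c,\sigma).
\]
Then $P$ is an irreducible stochastic matrix. Let $\pi>0$ be its stationary distribution.

For a function $\eta$ on the vertices, the variation $\dot w_{xy}=\eta(y)-\eta(x)$ gives $\dot\Phi=(P-I)\eta$. Every vector of $\pi$-mean zero arises in this way. If some $\Phi_z$ were less than $\Lambda$, we could therefore decrease all the others. Hence $\Phi_z=\Lambda$ for all $z$.

Our point thus minimises $\Lambda$ subject to the equations $\Phi_z-\Lambda=0$, and the differentials of these equations are linearly independent. The Lagrange multipliers sum to one and annihilate the range of $P-I$, so they equal $\pi$. The standard first and second order necessary conditions now give
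\begin{equation}\label{eq:lagrange}
\sum_z\pi_z\dot\Phi_z=0\ \text{ in every direction},\qquad\sum_z\pi_z\ddot\Phi_z\ge0\ \text{ whenever }\dot\Phi=0,
\end{equation}
where the derivatives are taken along straight lines.

Varying one $w_{xy}$ shows that $\pi_xP(x,y)=\pi_yP(y,x)$. So $P$ is self-adjoint on $L^2(\pi)$. Let $\mu$ give mass $\pi_y\nu_y(x,c,\sigma)$ to $(x,y,c,\sigma)$, and write
\[
\cE(f)=\int(f(x)-f(y))^2\,d\mu=\langle f,(I-P)f\rangle_\pi.
\]
Let $W$ be spanned by the eigenfunctions of $I-P$ with eigenvalue at most $\gamma$. Take an orthonormal basis $f_1,\dots,f_D$ of $W$, and put $\rho=\sum_jf_j^2$. Then $\sum_z\pi_z\rho(z)=D\ge1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:rho}
\int|\rho(x)-\rho(y)|\,d\mu\le\sum_j\sqrt{2\cE(f_j)}\le\sqrt{2\gamma}\,D\le\frac D{2NT}.
\end{equation}

\medskip\noindent{\em First order.}
Recall that $\log\sum_ie^{a_i}$ is the mean of $a_i$ plus the entropy, both under the probabilities proportional to $e^{a_i}$. We apply this to each logarithm. The term $1$ inside a logarithm in $\Phi_y$, if it has probability $r$, contributes $r\log(1/r)\le1-r$ to the entropy. So the total entropy contribution to $\Phi_y$ is at most $(\log(2\Delta_Y|K_y|/m)+1)/\beta\le2$, and
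\[
\Lambda\le F_x+\sum_yP(x,y)w_{xy}+2,\qquad\Lambda\le F_y+\int(\delta-w)\,d\nu_y+2.
\]
Sum these with weights $\pi_z\rho(z)$, and use~\eqref{eq:rho} with $|w|\le\Lambda$:
\[
\Lambda D\le\sum_z\pi_z\rho(z)F_z+\int\rho(y)\delta\,d\mu+\frac{\Lambda D}4+2D.
\]
Next apply~\eqref{eq:lagrange} in the direction $\dot\xi_z=\rho(z)\xi_z$. Then $\dot\delta=\rho(y)\delta+N\sigma(\rho(x)-\rho(y))\xi_x(c)$, so~\eqref{eq:rho} gives
\[
\int\rho(y)\delta\,d\mu\le-\sum_z\pi_z\rho(z)\,\xi_z\cdot\nabla F_z+\frac D2.
\]
Consequently
\begin{equation}\label{eq:first}
\frac34\Lambda D\le\sum_z\pi_z\rho(z)(F_z-\xi_z\cdot\nabla F_z)+\frac52D.
\end{equation}

\medskip\noindent{\em Second order.}
Let $\mathcal W$ consist of the arrays $t=(t_z(c))$ such that $z\mapsto t_z(c)$ lies in $W$ for every $c$. Give it the norm $\|t\|^2=\sum_z\pi_z|t_z|^2$. Let $d(t)\in L^2(\pi)$ be the derivative of $\Phi$ in the direction $\dot\xi=t$.

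The condition $d(t)\perp W$ defines a subspace of codimension at most $D$. For $t$ in this subspace, solve $(I-P)\eta=d(t)$, and also vary $w$ by $\dot w_{xy}=\eta(y)-\eta(x)$. Then $\dot\Phi=0$, and
\[
\int\dot w^2\,d\mu=\cE(\eta)\le\|d(t)\|_\pi^2/\gamma.
\]
The second derivative of $\log\sum_ie^{a_i}$ is a variance, and so is at most the corresponding second moment. Hence the logarithms contribute at most $\alpha\int\dot w^2d\mu+\beta\int(\dot\delta-\dot w)^2d\mu$ to $\sum_z\pi_z\ddot\Phi_z$. Since $\beta\le\alpha$, it follows from~\eqref{eq:lagrange} that the quadratic form
\[
Q(t)=\sum_z\pi_z\,t_z^{\mathsf T}(\nabla^2F_z)t_z+2\beta N^2\int(t_x(c)-t_y(c))^2\,d\mu+\frac{3\alpha}\gamma\|d(t)\|_\pi^2
\]
is nonnegative on this subspace. So $Q$ has at most $D$ negative eigenvalues on $\mathcal W$. Each is at least $-p$ by~\eqref{eq:test}, and therefore $\tr Q\ge-pD$.

We compute the trace in the orthonormal basis $f_j\otimes e_c$. The first term contributes $\sum_z\pi_z\rho(z)\tr\nabla^2F_z$, and the second at most $2\beta N^2\gamma D$. For the third, the value of $d(f_j\otimes e_c)$ at $z$ is $f_j(z)\partial_cF_z$, with the extra term
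\[
N\sum_{x,\sigma}\nu_y(x,c,\sigma)\,\sigma\,(f_j(x)-f_j(y))
\]
when $z=y\in Y$. As $c$ has mass at most $1/m$, the square of this extra term is at most $(N^2/m)\sum_{x,\sigma}\nu_y(x,c,\sigma)(f_j(x)-f_j(y))^2$. Thus
\[
\sum_{j,c}\|d(f_j\otimes e_c)\|_\pi^2\le2\sum_z\pi_z\rho(z)|\nabla F_z|^2+\frac{2N^2\gamma D}m.
\]
Divide the trace inequality by $p$. Using $6\alpha/(p\gamma)\le m$ and $2\beta N^2\gamma/p+N^2\gamma\le1/2$, we obtain
\[
0\le\sum_z\pi_z\rho(z)\Bigl(\frac1p\tr\nabla^2F_z+m|\nabla F_z|^2\Bigr)+\frac32D.
\]
Adding this to~\eqref{eq:first} and applying~\eqref{eq:test} gives $\frac34\Lambda D\le6D$, as required.
\end{proof}

The next lemma supplies tests for arbitrary likely events.

\begin{lemma}\label{lem:blocks}
Let $0<\eps\le10^{-6}$, $m\ge1$, $n\ge\eps^{-9}m$ and $p\ge\log(q/\eps)$. Suppose we have $n$ disjoint blocks $J\subseteq\cC$, each of size between $1$ and $q$, and Borel sets $E_J\subseteq\R^J$ with $\Pr(Z|_J\in E_J)\ge9/10$. Then there is an $m$-test $F$ such that, if $\xi\in[-T,T]^\cC$ and $F(\xi)\le16$, then $\xi|_J$ is within distance $\eps$ of $E_J$ in the maximum norm for at least $4n/5$ blocks.
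\end{lemma}

\begin{proof}
Let $h_J(\xi)=\min\{1,\operatorname{dist}(\xi|_J,E_J)/\eps\}$ and $u_t=\frac1n\sum_J(P_th_J-\Exp h_J(Z))$. Define $F=F_0+F_1$ by
\[
F_0=\eps^{-5}\int_{\eps^4}^\infty e^{3t/2}u_t^2\,dt,\qquad F_1=\frac{\eps^{-8}}{np}\sum_J\sum_{c\in J}(\xi(c)/T)^{2p}.
\]
The blocks are disjoint and $\Exp\|Z|_J\|_\infty\le2$. So for $t\ge\eps^4$ we have $|u_t|\le1$ and
\[
|u_t|\le\frac{\|\xi\|_\infty+2}{\eps e^t},\quad|\partial_cu_t|\le\frac1{n\eps e^t},\quad|\nabla u_t|^2\le\frac1{n\eps^2e^{2t}},\quad\|\nabla^2u_t\|\le\frac{\sqrt p}{n\eps^3e^{2t}}.
\]
These bounds justify differentiating twice under the integral sign.

If $|\xi(c)|=\|\xi\|_\infty=s\ge T$ and $c$ lies in a block, then
\[
|\partial_cF_0|\le\frac{8\eps^{-7}s}n\le\frac{2\eps^{-8}s}{nT^2}\le|\partial_cF_1|.
\]
Hence lowering the level of truncation continuously to $T$ does not increase $F$. Also $F_1$ is convex and $\nabla^2F_0\succeq-(4\eps^{-8}\sqrt p/n)I\succeq-pI$.

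Since $\cL(u_t^2)=\partial_t(u_t^2)+2|\nabla u_t|^2/p$, integration by parts gives $\cL F_0\le-\frac32F_0+1$. Cauchy--Schwarz gives $|\nabla F_0|^2\le8\eps^{-7}F_0/n$. For $\chi(s)=(s/T)^{2p}$ we have
\[
\cL\chi+p\chi\le p(s/T)^{2p-2}(4-s^2)/T^2\le p(2/T)^{2p}\le pe^{-9p}.
\]
Thus $\cL F_1\le-pF_1+1$. On the cube, $|\nabla F_1|^2\le\eps^{-8}pF_1/n$. Altogether,
\[
F+\cL F\le2-\tfrac12(F_0+pF_1)\qquad\text{and}\qquad m|\nabla F|^2\le\tfrac12(F_0+pF_1),
\]
so $F$ is an $m$-test.

If $F(\xi)\le16$, then $u_t(\xi)^2\le16\eps\le1/400$ for some $t\in[\eps^4,2\eps^4]$. For such $t$ and for $\xi$ in the cube, $|P_th_J-h_J|\le(tT+2\sqrt{2t})/\eps\le1/20$. So the average of $h_J(\xi)$ is at most $\frac1{10}+\frac1{20}+\frac1{20}=\frac15$, which gives the conclusion.
\end{proof}

\section{A sufficient condition via thresholds}\label{sec:threshold}

Here the vertices of $A$ take colours of low weight, and those of $B$ take colours of high weight.

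\begin{proof}[Proof of Theorem~\ref{thm:suff} under condition (i)]
Let $\eps=10^{-6}$ and let $q_0$ be a large absolute integer. Put
\[
n=\lfloor k_A/q_0\rfloor,\qquad q=\lfloor k_B/n\rfloor,\qquad p=\lceil2\log q\rceil,\qquad m=\lfloor\eps^9n\rfloor.
\]
Then $q\ge q_0$ and $p\ge\ell$. Name the parts $X,Y$ so that $\Delta_X\ge\Delta_Y$. If $C$ is large enough, then~\eqref{eq:m} holds.

For $v\in A$, take $n$ singleton blocks in $L(v)$, with the events $\xi(c)\le1/4$. For $u\in B$, take $n$ disjoint blocks $J$ of size $q$ in $L(u)$, with the events $\max_{c\in J}\xi(c)\ge1/2$. As $q\to\infty$, we have $\Pr(Z(c)\ge1/2)=q^{-1/4+o(1)}$. So all these events have probability at least $9/10$ when $q_0$ is large.

Apply Lemma~\ref{lem:main} to the tests from Lemma~\ref{lem:blocks}. Take $K_y$ to be the union of the blocks of $y$, noting that $nq\le mq^2\le me^p$. Each $v\in A$ then has at least $4n/5$ colours with $\xi_v(c)\le1/4+\eps$. Each $u\in B$ has at least $4n/5$ colours with $\xi_u(c)\ge1/2-\eps$. Give every vertex such a colour, avoiding the exceptional colours on $Y$. Two neighbours with the same colour would have weights for it that differ by at most $\eps$, which is impossible.
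\end{proof}

\section{A sufficient condition via sharper coupon collection}\label{sec:coupon}

We first record a discrete consequence of Section~\ref{sec:weights}. A {\em pattern} is a nonempty set of colours, each labelled high or low.

\begin{lemma}\label{lem:patterns}
Fix $\eta>0$. Let $\Delta\to\infty$, $\Delta_A\ge2$, and let $d=\Delta^{o(1)}$ and $n$ be positive integers with $\Delta^\eta\log\Delta_A\le n\le\Delta$. In a $(\Delta_A,\Delta)$-graph, suppose that each $u\in B$ has $n$ disjoint patterns of size at most $d$. Suppose that, for some $0<r<1$, every pattern has probability at least $1/d$ when the colours are independently high with probability $r$. Then, for large $\Delta$, each $v\in A$ can label all colours high or low so that each $u\in B$ has at least $n/(10d)$ patterns that occur in the labellings of all its neighbours.
\end{lemma}

\begin{proof}
Put $p=\lceil2\log\Delta\rceil$ and $\eps=10^{-6}/(d^2p)$. Choose $\tau$ with $\Pr(Z(c)\ge\tau)=r$, and call weights at least $\tau$ high. The probability that one of $d$ given coordinates of $Z$ is within $3\eps$ of $\tau$ is at most $3d\eps\sqrt p\le1/(2d)$. So each pattern occurs with margin $3\eps$ with probability at least $1/(2d)$.

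Group the patterns of $u$ into $\lfloor n/(6d)\rfloor$ blocks of $6d$ patterns. The event for a block is that one of its patterns occurs with this margin, and it has probability at least $1-e^{-3}$. Apply Lemmas~\ref{lem:main} and~\ref{lem:blocks} with $Y=B$, $\Delta_X=\max\{\Delta_A,\Delta\}$, zero tests on $A$, and $K_u$ the union of the blocks of $u$. We can take $m=\Delta^{o(1)}\log\Delta_A$, so that $\eps^{-9}m=o(n/d)$.

At least $n/(10d)$ blocks of $u$ are then within $\eps$ of their event and have no exceptional colour. Each of them contains a pattern that occurs in $\xi_v$ for every neighbour $v$ of $u$.
\end{proof}

Theorem~\ref{thm:ACK}(ii) loses a factor $k_A$ because a neighbour of $u\in B$ may threaten $k_A$ colours of $L(u)$. We arrange that the neighbours threatening more than one colour do no harm.

\begin{proof}[Proof of Theorem~\ref{thm:suff} under condition (ii)]
Write $\Delta=\Delta_B$ and $a=k_A=\Delta^{o(1)}$. Note that $R\ge\Delta^\theta$. We may assume that $k_B=k:=\lceil(1+\theta)\lambda\Delta/\log R\rceil=\Delta^{1-o(1)}$. Fix a small $\eta>0$ with $(1+\theta)(1-2\eta)(1-\eta)\ge1$, and put $d=\lceil a\Delta/(\eta k)\rceil=\Delta^{o(1)}$.

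Consider $u\in B$. Let $L'$ consist of the colours of $L(u)$ that lie in at most $d$ neighbouring lists. Then $|L'|\ge(1-\eta)k$. Call a neighbour $v$ {\em private to $c$} if $L(v)\cap L'=\{c\}$. Call $c\in L'$ a {\em centre} if it has at most $\Delta/((1-2\eta)k)$ private neighbours. There are at least $\eta k$ centres.

For a centre $c$, form a pattern as follows. Label $c$ high. For each neighbour $v$ with $c\in L(v)$ that is not private to $c$, label one other colour of $L(v)\cap L'$ low. This pattern has at most $d+1$ colours, and each colour lies in at most $ad+1$ such patterns. So we can greedily select $\Delta^{1-o(1)}$ disjoint patterns. With $r=1/(d+1)$, each has probability at least $1/(3(d+1))$.

Apply Lemma~\ref{lem:patterns}. Call a centre of $u$ {\em good} if its pattern occurs at every neighbour of $u$. Each $u$ has $\Delta^{1-o(1)}$ good centres.

Let $v\in A$ take a colour of its list that it labels low, if there is one. Otherwise let it choose from its list uniformly and independently. A good centre $c$ of $u$ can be taken only by its private neighbours, each with probability at most $1/a$. So $c$ remains available to $u$ with probability at least
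\[
\exp\Bigl(-\frac{\lambda\Delta}{(1-2\eta)k}\Bigr)\ge R^{\eta-1}.
\]
Different centres have disjoint sets of private neighbours, so these events are independent. The probability that $u$ has no available colour is thus at most
\[
\exp\bigl(-\Delta^{1-o(1)}R^{\eta-1}\bigr)=\exp\bigl(-\Delta^{-o(1)}R^\eta\log\Delta_A\bigr)\le\frac1{e\Delta_A\Delta}.
\]
This event is mutually independent of all but at most $\Delta(\Delta_A-1)$ of the others. The Lov\'asz Local Lemma completes the proof.
\end{proof}

\section{A sufficient condition via tournaments}\label{sec:two}

We first use thresholds to leave only $o(\log\Delta_B)$ competitors for many colours of each long list. The remaining contests are settled as in a random tournament, where every set of that size is dominated, as in the argument of Erd\H{o}s~\cite{Erd63}. The first step needs one more test.

\begin{lemma}\label{lem:count}
Fix $0<\theta<1/2$. Let $\Delta$ be large, $p=\lceil\log\Delta\rceil$ and $m\ge1$. For every set $S$ of at most $d=4\Delta^{1/2-\theta}$ colours there is an $m$-test $F$ such that, if $F(\xi)\le16$, then at most $320m/\theta^2$ colours of $S$ have $\xi(c)\ge1-\theta/4$.
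\end{lemma}

\begin{proof}
Put $b=1-\theta$, $x=bps^2/2-\log d$ and $\sigma=e^x/(1+e^x)$. Define
\[
\psi(s)=\frac1p\log(1+e^x),\qquad F(\xi)=\frac\theta{4m}\sum_{c\in S}\psi(\xi(c)).
\]
The function $\psi$ is even and convex, with $\psi'=bs\sigma$ and $\cL\psi=\sigma(b/p+b^2s^2(1-\sigma)-bs^2)$. If $x\le0$, then $\psi\le2\sigma/p$. If $x\ge0$, then $\psi\le\sigma(bs^2/2+2/p)$ and $1-\sigma\le1/2$. In both cases,
\[
\psi+\cL\psi+\frac\theta4(\psi')^2\le\sigma\Bigl(\frac3p-\frac{\theta bs^2}4\Bigr)\le\frac{3e^{6/\theta}}{pd},
\]
because the bracket is positive only when $bps^2/2<6/\theta$. So $F$ is an $m$-test for large $\Delta$. Finally, if $s\ge1-\theta/4$, then $\psi(s)\ge x/p\ge\theta/4-o(1)\ge\theta/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff} under condition (iii)]
Write $\Delta=\Delta_B$, so that $\log\Delta_A=o(\log^2\Delta)$. We may assume $k_A=2$ and $k_B=\lceil\Delta^{1/2+\theta}\rceil$. Put $p=\lceil\log\Delta\rceil$ and $\eps=\min\{10^{-6},\theta/16\}$.

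For $u\in B$ and $c\in L(u)$, let $S(u,c)$ be the set of colours $c'$ such that $\{c,c'\}$ is the list of a neighbour of $u$. Keep only those $c$ with $|S(u,c)|\le4\Delta^{1/2-\theta}$. At least half of $L(u)$ is kept. Divide the kept colours into $n=\Theta(\Delta^{\theta/2})$ blocks of size $\lceil\Delta^{(1+\theta)/2}\rceil$, ignoring any remainder. The event for a block is that some coordinate is at least $1$. Its probability tends to one, since $\Pr(Z(c)\ge1)=\Delta^{-1/2-o(1)}$.

Give $u$ the test of Lemma~\ref{lem:blocks}, and give the vertices of $A$ zero tests. For each kept $c$, attach to $u$ a new leaf carrying the test of Lemma~\ref{lem:count} for $S(u,c)$. Let $K_u$ consist of the at most $3\Delta$ colours in the lists of $u$ and its original neighbours. Apply Lemma~\ref{lem:main} with $Y=B$, $\Delta_Y=2\Delta$ and $\Delta_X=\max\{\Delta_A,2\Delta\}$. We can take $m=o(\log\Delta)$.

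Colour $v\in A$ with some $c\in L(v)$ having $\xi_v(c)<1-2\eps$, if possible. Otherwise call $v$ {\em undecided}. Each $u\in B$ has at least $n/2$ kept, nonexceptional colours $c$ with $\xi_u(c)\ge1-\eps$. Call these colours {\em good}. No neighbour of $u$ has yet taken one of them.

Let $c$ be good and let $\{c,c'\}$ be the list of an undecided neighbour of $u$. Then either $c'$ is exceptional at $u$, or its weight at the leaf for $c$ is at least $1-4\eps\ge1-\theta/4$. So the set $P(u,c)$ of these lists has size at most $j:=\lceil m+320m/\theta^2\rceil=o(\log\Delta)$. If some $P(u,c)$ is empty, then $u$ can safely take $c$, and we disregard $u$ from now on.

Now treat unordered pairs of colours as the colours of Lemma~\ref{lem:patterns}. An undecided vertex will take the smaller member of its list if it labels that pair high, and the larger member otherwise. Make $P(u,c)$ a pattern by prescribing the labels that spare $c$. With $r=1/2$, it has probability at least $2^{-j}=\Delta^{-o(1)}$. It meets at most $j$ other patterns of $u$, so we can select $\Delta^{\theta/2-o(1)}$ disjoint patterns.

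By Lemma~\ref{lem:patterns}, there are labellings for which some pattern $P(u,c)$ of each $u$ occurs at all its neighbours. Then $c$ is available to $u$.
\end{proof}

\section{Necessary conditions via Nash equilibria}\label{sec:nash}

The next construction is a sparse version of the basic example. Its proof samples from an equilibrium, in the manner of~\cite{LMM03}. The parameters $r$ and $s$ come from the two amplifications of Zhu~\cite{Zhu23}.

\begin{proposition}\label{prop:nash}
Let $a\ge2$, $b\ge3$ and $r,s\ge1$ be integers, and put $t=\lfloor\log b/\log\frac a{a-1}\rfloor+1$, so that $t\le2a\log b$. Some $(b^{art},rs^abt)$-graph is not $(a,rsb)$-choosable.
\end{proposition}

\begin{proof}
First let $r=s=1$. Take $A=[b]^a$, and give the word $S$ the list $\{(i,S_i):i\in[a]\}$. A vertex of $B$ consists of an index $i$ and a sequence of $t$ words in $[b]^{[a]\setminus\{i\}}$. It has the list $\{i\}\times[b]$ and is adjacent to every completion of each of its words. Its degree is at most $bt$, and $|B|=ab^{(a-1)t}\le b^{at}$.

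Fix any colouring of $A$ from its lists. Consider the game in which player $i$ chooses $S_i$, and pays $1$ if the resulting word $S$ has colour $(i,S_i)$. Take a mixed Nash equilibrium. Some player $i$ pays at least $1/a$ in expectation, and so would pay at least $1/a$ with every pure strategy.

Draw $t$ independent samples of the other players' choices, and consider the resulting vertex of $B$. Each of its $b$ colours is absent from its neighbourhood with probability at most $(1-1/a)^t<1/b$. So some vertex of $B$ sees its entire list.

For general $r$, take $r$ copies on disjoint palettes. Replace their sets $B$ by the product of these sets, giving a tuple the union of the lists and of the neighbourhoods of its entries. Again some tuple sees its entire list.

For general $s$, split each colour into $s$ shades. The lists on $B$ receive all shades of their colours. Each vertex of $A$ becomes $s^a$ twins, one for each way to shade its list. Given a colouring of $B$, forget the shades. Some original vertex of $A$ then sees its entire list, and so one of its twins sees its entire shaded list.
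\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec} under conditions (ii) and (iii)]
Put $a=k_A$. Under (ii), we may assume $k_B=\lfloor(1-\theta)\lambda\Delta_B/\log R\rfloor$. Take
\[
s=1,\qquad r=\Bigl\lfloor\frac{\log\Delta_A}{2(a\log\Delta_B)^2}\Bigr\rfloor\ge1,\qquad b=\lceil k_B/r\rceil=R^{1+o(1)}.
\]
Since $b\le\Delta_B$, we have $b^{art}\le\Delta_A$. Also $rbt\sim k_B(\log R)/\lambda\sim(1-\theta)\Delta_B$.

Under (iii), take $r=1$ and $b=\lfloor e^{x/2}\rfloor$. Then $t\le ax$, $b^{at}\le\Delta_A$ and $bt\le\Delta_B$. With $s=\lfloor(\Delta_B/(bt))^{1/a}\rfloor$, we get
\[
sb\ge\Delta_B^{1/a}\frac{\sqrt b}{4\sqrt x}\ge\Delta_B^{1/a}e^{x/5},
\]
since $x$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossed}]
For the first assertion, assume by symmetry that $\Delta_A\ge\Delta_B$. If $g(\Delta_A)>\Delta_B$, colour greedily. Otherwise $g(\Delta_B)\ge g(g(\Delta_A))\ge C\log_2^2(2\Delta_A)$, and Theorem~\ref{thm:suff}(i) applies because $\ell\ge\log2$.

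For the second, put $b=g(x)$. The graph $K_{x,x}$ shows that $b\ge\sqrt{\log x}$ for large $x$. Put $a=\lfloor\sqrt{\log x}/(2\log b)\rfloor$. We must show $g(b^2)>a$, which is clear if $a<2$. Otherwise Proposition~\ref{prop:nash} with $r=s=1$ gives an $(x,b^2)$-graph that is not $(a,b)$-choosable.
\end{proof}

\section{A necessary condition via concentration}\label{sec:conc}

Here we follow the strategy of Yu and Yu~\cite{YuYu26}. A fixed point gives a product measure under which one colour is popular in both parts, and concentration then gives a monochromatic edge. Azrieli and Shmaya~\cite{AzSh13} used a similar argument for Lipschitz games. To allow unequal degrees, we need a version of reverse hypercontractivity. Its tensorisation step is the standard one, cf.~\cite{MOS13}.

Let $a=km$, and divide the coordinates of $\Omega=[b]^a$ into $m$ groups of size $k$. Let $S$ have a product distribution $\nu=\prod_{i=1}^a\nu_i$. Obtain $S'$ by resampling one uniformly random coordinate in each group. For $\omega\in\{0,1\}^m$, let $S^\omega$ agree with $S'$ on the groups selected by $\omega$, and with $S$ elsewhere. Write $Uh(S,S')=2^{-m}\sum_\omega h(S^\omega)$, and $\|h\|_r=(\Exp h^r)^{1/r}$ for $r\ne0$.

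\begin{lemma}\label{lem:reverse}
Let $r=1/(24k)$. If $h>0$ and $\log h$ is $1$-Lipschitz for the Hamming distance, then $\|Uh\|_{-r}\ge\|h\|_r$.
\end{lemma}

\begin{proof}
First let $m=1$. Put $f=-\log h(S)$ and $f'=-\log h(S')$, and rescale $h$ so that $\Exp f=0$. Then $|f|\le k$ and $|f-f'|\le1$. With $V=\Exp f^2$ and $J=\Exp(f-f')^2$, the Efron--Stein inequality gives $V\le kJ/2$. Also
\[
-\log Uh=\frac{f+f'}2-\log\cosh\frac{f-f'}2\le\frac{f+f'}2-\frac{(f-f')^2}{12}.
\]
Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\Exp(Uh)^{-r}\cdot\Exp h^r\le\exp\Bigl(-\frac{rJ}{12}+r^2\Bigl(3V+\frac J{72}\Bigr)\Bigr)\le1.
\]

For $m>1$, write $U=U_1U_2$, where $U_1$ acts on the first group. Taking norms over that group only, we have $\|U_1U_2h\|_{-r}\ge\|U_2h\|_r\ge U_2\|h\|_r$. The first inequality is the case $m=1$, and the second is the concavity of $\|\cdot\|_r$. Both averaging and taking this norm preserve the Lipschitz condition in the other coordinates. Induction completes the proof.
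\end{proof}

\begin{proposition}\label{prop:conc}
Let $a=km$, $b\ge2$ and $M=ab$. There is a bipartite graph that is not $(a,b)$-choosable, in which either prescribed part has degrees at most $\exp(O(k\log^2M))$, and the other has degrees at most $\exp(O(k\log^2M+m\log M))$.
\end{proposition}

\begin{proof}
Put $\tau=(4M^2)^{-24k}$ and $d=\log(2/\tau)=O(k\log M)$. Identify $\{0,1\}^m$ with the field $\mathbb F$ of order $2^m$, and fix $H\subseteq\mathbb F$ of size $\min\{2^m,\lceil8M/\tau\rceil\}$.

Let $\Omega'$ consist of all $(S,S',u,v)$ such that $S,S'\in\Omega$ differ in at most one coordinate per group, $u,v\in\mathbb F$ and $v\ne0$. Join $(S,S',u,v)$ to every word within Hamming distance $d$ of some $S^{u+zv}$ with $z\in H$. The degrees are at most $|H|M^d$ on $\Omega'$, and at most $4^mM^{d+2m}$ on $\Omega$. A product measure $\nu$ on $\Omega$ induces a measure on $\Omega'$, with $(S,S')$ as above and $u,v$ uniform and independent.

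We claim that, for every $\nu$, any two sets $E\subseteq\Omega$ and $E'\subseteq\Omega'$ of measure at least $1/M$ are joined by an edge. Apply Lemma~\ref{lem:reverse} to $h=e^{-\operatorname{dist}(\cdot,E)}$. It gives $\Exp(Uh)^{-r}\le M$, so $\Pr(Uh<\tau)\le1/(4M)$.

If $Uh\ge\tau$, then $h(S^\omega)\ge\tau/2$ for at least a fraction $\tau/2$ of all $\omega$. These words $S^\omega$ are within distance $d$ of $E$. Any two of the points $u+zv$ form a uniformly random pair of distinct elements of $\mathbb F$. By Chebyshev's inequality, they all miss these $\omega$ with probability at most $2/(\tau|H|)$, and they cannot all miss if $H=\mathbb F$. So the elements of $\Omega'$ with no neighbour in $E$ have measure at most $1/(2M)$. This proves the claim.

Let $(\Omega_A,\Omega_B)$ be $(\Omega,\Omega')$ or $(\Omega',\Omega)$, according to which part is prescribed. Take $A=\Omega_A$, and give an element with underlying word $S$ the list $\{(i,S_i):i\in[a]\}$. Take $B=\Omega_B\times[a]$, and give $(y,i)$ the list $\{i\}\times[b]$ and the neighbours of $y$. This multiplies the degrees on $A$ by $a$.

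Consider any colouring from these lists. Given $\nu$, draw $y$ from $\Omega_B$, and let $\nu_i^*$ be the law of the second coordinate of the colour of $(y,i)$. The map $\nu\mapsto\nu^*$ is a continuous self-map of a product of simplices. By Brouwer's theorem it has a fixed point $\nu$.

For this $\nu$, some colour $(i,j)$ is used on a subset of $A$ of measure at least $1/M$. All elements of that subset have $S_i=j$, so $\nu_i^*(j)=\nu_i(j)\ge1/M$. The claim now gives an edge with both ends coloured $(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec} under condition (i)]
Choose $C$ large and then $c$ small, and write $l=\log k_B$. If $\log\Delta_A\le Cl^2$, then $k_Al\le cC\log\Delta_B\le\log\Delta_B$, and the basic example suffices.

Otherwise let $L_1\le L_2$ be the numbers $\log\Delta_A$ and $\log\Delta_B$ in order. Both are at least $Cl^2$. Take
\[
b=k_B,\qquad k=\min\{k_A,\lfloor L_1/(Cl^2)\rfloor\},\qquad m=\lceil k_A/k\rceil.
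\]
Then $k_A\le km\le2k_A$, so $\log M\le3l$. Moreover $kl^2\le L_1/C$ and $ml\le l+2cCL_2$. Hence the degrees in Proposition~\ref{prop:conc} are at most $e^{L_1}$ and $e^{L_2}$.
\end{proof}

\section{Conclusion}

Corollaries~\ref{cor:exact} and~\ref{cor:two} are sharp, but Problem~\ref{prob:main} is not completely solved. The main remaining gap is the factor $\log k_B$ between the two conditions (i). We suspect that the construction is closer to the truth. A test case is whether
\[
\kappa(\lceil\log\Delta\rceil,\Delta,\Delta)=\exp\bigl(\Theta((\log\Delta)^{1/3})\bigr).
\]

For $k_A=2$ and $\log\Delta_A=s\log^2\Delta_B$, the exponent of $\Delta_B$ in the optimal $k_B$ tends to $1/2$ as $s\to0$, and it equals $1$ for $s\ge8$. It would be interesting to determine it for intermediate $s$.

\end{document}
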